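\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\degen}{\unrhd}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Explicit Bounds for Matrix Multiplication over Every Ring:\\ from Alpha to Omega}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct construction of circuits for rectangular matrix multiplication. It reaches the exponents recently obtained over fields by OpenAI, Uzna\'nski, and Amanov, van den Berg and Zuiddam. It uses only integer constants, so one circuit works over every ring, and it replaces their unspecified factor $n^{o(1)}$ by an explicit one. For all $a,b,c>0$, an $n^a\times n^b$ matrix can be multiplied by an $n^b\times n^c$ matrix in
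\[
 n^{(ab+bc+ca)^2/(4abc)}\cdot 2^{O((\log n)^{3/5}(\log\log n)^{4/5})}
\]
operations, additions included. In particular, the dual exponent satisfies
\begin{center}
$\alpha\ge 1/2$ over every ring,
\end{center}
and the explicit bound holds at the endpoint $1/2$ itself. Over fields, our improvement is in the lower-order factor only: we do not prove $\omega<9/4$ or $\alpha>1/2$.
\end{abstract}

\section{Introduction}

Let $\omega(a,b,c)$ be the infimum of all $\tau$ such that an $n^a\times n^b$ matrix can be multiplied by an $n^b\times n^c$ matrix with $O(n^\tau)$ arithmetic operations. The two most studied quantities are $\omega=\omega(1,1,1)$, which Strassen \cite{Str69} showed to be less than $3$, and the dual exponent $\alpha=\sup\{\kappa:\omega(1,\kappa,1)=2\}$.

For more than three decades the best bounds came from the laser method applied to the Coppersmith--Winograd tensor \cite{CW90}. In this way Vassilevska Williams, Xu, Xu and Zhou \cite{VXXZ24} proved $\omega\le 2.371552$ and $\alpha\ge 0.321334$, along with a table of bounds on $\omega(1,\kappa,1)$. Further refinements \cite{ADVXXZ25,DEK26} gave $\omega<2.371177$.

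In October 2026, OpenAI \cite{Ope26} proved $\omega\le 9/4$ over $\mathbb C$ by a different method, based on polynomial multiplication. Uzna\'nski \cite{Uzn26} extended it to rectangular products and obtained
\begin{equation}\label{eq:Omega}
 \omega(a,b,c)\le\Omega(a,b,c):=\frac{(ab+bc+ca)^2}{4abc},
\end{equation}
which implies $\alpha\ge1/2$. Amanov, van den Berg and Zuiddam \cite{ABZ26} proved \eqref{eq:Omega} over every field, and showed that the degenerations used in these proofs cannot give smaller exponents. For the square case there are further treatments \cite{Lu26,DLSW26,Li26}. Pass \cite{Pas26} gave a constructive proof that integer matrices can be multiplied in $O(n^{9/4+\varepsilon})$ operations, and Li \cite{Li26} also notes that the square bound can be obtained over $\Z$.

The proofs of \eqref{eq:Omega} go through Strassen's duality theorem for the asymptotic spectrum \cite{Str88}. They treat one field at a time, and they give no bound on the factor $n^{o(1)}$ hidden in the definition of the exponent. The aim of this paper is to remove both limitations, for all shapes.

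\subsection{Our Results}

Logarithms are natural. Write
\[
 \psi(u)=u^{3/5}(\log u)^{4/5}.
\]

\begin{theorem}\label{thm:main}
Let $a,b,c>0$. For all large $n$, there is a bilinear circuit with integer constants and
\[
 n^{\Omega(a,b,c)}\cdot e^{O(\psi(\log n))}
\]
gates that multiplies a $\ceil{n^a}\times\ceil{n^b}$ matrix by a $\ceil{n^b}\times\ceil{n^c}$ matrix over every ring, commutative or not. The implied constants are uniform when $(a,b,c)$ ranges over a compact subset of $(0,\infty)^3$.
\end{theorem}

\begin{cor}\label{cor:main}
Over every ring, the following numbers of operations suffice, up to a factor $e^{O(\psi(\log n))}$.
\begin{enumerate}
\item $n^{1+\kappa+1/(4\kappa)}$ for an $n\times n^\kappa$ by $n^\kappa\times n$ product, where $\kappa\ge1/2$ is fixed. For $\kappa=1$ this is $n^{9/4}$.
\item $n^2$ for an $n\times m$ by $m\times n$ product, where $m\le\sqrt n\cdot e^{(\log n)^{4/5}}$.
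\item $n^{a+b}$ for a product with dimensions $n^a,n^b,n^c$ in any order, where $a,b>0$ are fixed and $c\le ab/(a+b)$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\Omega(1,\kappa,1)=1+\kappa+1/(4\kappa)=2+(2\kappa-1)^2/(4\kappa)$. This gives the first item. It also gives the second, on taking $\kappa=1/2+(\log n)^{-1/5}$ and using the uniformity. For the third, pad $c$ to $ab/(a+b)$, where $\Omega(a,b,c)=a+b$.
\end{proof}

The exponents in the last two items are optimal, since they equal the exponent of the size of the largest matrix. Table~\ref{tab} lists some values.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\kappa$ & bound on $\omega(1,\kappa,1)$ over every ring & bound in \cite{VXXZ24}\\ \hline
0.50 & 2 & 2.042994\\
0.60 & 2.016667 & 2.092631\\
0.75 & 2.083334 & 2.186210\\
1.00 & 2.25 & 2.371552\\
1.50 & 2.666667 & 2.794941\\
2.00 & 3.125 & 3.250385\\
3.00 & 4.083334 & 4.198809\\ \hline
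\end{tabular}
\caption{Exponents in Theorem~\ref{thm:main}. Over fields, the values in the middle column are due to \cite{Ope26,Uzn26,ABZ26}. Over $\Z$, the row $\kappa=1$ is in \cite{Pas26}.}\label{tab}
\end{table}

\paragraph{What is not proved.}
The result one would most want is the exact value of $\omega(a,b,c)$. We fall short of it: we neither lower the exponent $\Omega(a,b,c)$ nor prove a new matching lower bound. To our knowledge, what is new here is the explicit lower-order factor, and the validity of the rectangular bounds over all rings. We do not know whether the lower-order factor can be made polylogarithmic.

\section{Technical Overview}

\subsection{Overview of Previous Work}

The method of \cite{Ope26} works with sums of tensors that share one of their three legs and are disjoint on the other two. Following Li \cite{Li26}, we call these \emph{semidirect sums}. There are three ingredients.

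\paragraph{Concavity and tripling.}
Two multiplications of one polynomial by polynomials of length $b$ degenerate to multiplications by polynomials of lengths $b-1$ and $b+1$. Also, one long multiplication degenerates to three short ones, of which the middle one has the roles of two legs exchanged. In both cases the result is a semidirect sum.

\paragraph{Separation.}
A semidirect sum can be made direct with the help of an auxiliary tensor, and the sharing is then recovered as an inner product. In the version of \cite{ABZ26}, the auxiliary tensor is a polynomial multiplication, which acts as a partially consumed catalyst. When the catalyst is computed from scratch, each separation loses a constant factor. The loss disappears from the exponent after passing to tensor powers.

\paragraph{Duality.}
These degenerations give inequalities for every point of the asymptotic spectrum. Solving the inequalities yields \eqref{eq:Omega}, without specifying how the degenerations should be combined.

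\subsection{Our Improvements}

\paragraph{An explicit schedule.}
We start from one polynomial multiplication and shorten its two inputs in turn, at a rate $\delta$ per step. A step uses many-copy versions of concavity and tripling, and produces two kinds of summands. The resulting tree is described by a Markov chain with six states, whose stationary distribution determines the shape of the matrix products at the leaves. We choose the transition probabilities so that the error terms of order $\delta^2$ cancel. The loss is then $O(\delta^3)$ per step.

\paragraph{Separation with almost no loss.}
On each leg we keep a single catalyst, a multiplication of a short polynomial by a much longer one. A separation divides the coefficients of the \emph{short} polynomial between the two summands, and both summands keep the entire long polynomial. What remains serves as the catalyst for the next step. The constant factor is therefore lost once for the whole tree.

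\paragraph{Controlling the error degree.}
A degeneration of degree $D$ gives an exact algorithm at an extra cost polynomial in $D$ \cite{Bin80}. Degrees usually multiply under composition, and our separations have very large degree. We leave a margin between the two parts of the catalyst, which makes the error terms vanish to a high order. Only the ratio of the degree to that order is multiplied at each step, and this ratio is polynomial in $1/\delta$.

\paragraph{Where the exponent $3/5$ comes from.}
Put $q=1/\delta$. A tree of depth $q^3$ loses a constant factor, contributes $\Theta(q^2)$ to the logarithm of the matrix size, and has degree $e^{O(q^3\log q)}$. In its $N$-th tensor power the constant is paid $N$ times, while the degree is paid essentially once. The two losses balance when $N\approx q^3$, at which point the logarithm of the matrix size is about $q^5$.

\section{Preliminaries}

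\subsection{Tensors and Circuits}

A \emph{tensor} is a trilinear form with integer coefficients in three sets of variables, called legs $1,2,3$. The letters $i,j,k$ always denote the three legs in some order. We write $\oplus$ and $\otimes$ for the direct sum and the Kronecker product, and $\ang r$ for the direct sum of $r$ scalar products. We write $T\ge S$ if $S$ is obtained from $T$ by integer linear substitutions on each leg.

If $T_0$ and $T_1$ have the same variables on leg $j$ and disjoint variables on the other legs, their sum is the \emph{semidirect sum} $T_0\boxplus_jT_1$. Let $I_j(K)$ be the inner product of length $K$ between legs $i$ and $k$, multiplied by a single variable on leg $j$. Then $I_j(K)\otimes T$ is the semidirect sum of $K$ copies of $T$. The tensor
\[
 M(n_1,n_2,n_3)=I_1(n_1)\otimes I_2(n_2)\otimes I_3(n_3)
\]
describes the product of an $n_2\times n_3$ matrix and an $n_3\times n_1$ matrix. Its leg $j$ has dimension $n_in_k$.

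We regard legs $1$ and $2$ as inputs and leg $3$ as the output. A \emph{bilinear circuit} computes integer linear forms in each input, multiplies forms of the first input by forms of the second, and outputs integer linear combinations of the products. Its gates are additions, multiplications by integers, and these products. Such a circuit is valid over every ring, and also when its entries are matrix blocks. Let $\cost(T)$ be the least number of gates of a bilinear circuit for $T$. Setting variables to zero does not increase the cost.

The next lemma is the recursion step of Sch\"onhage \cite{Sch81}, with additions counted.

\begin{lemma}\label{lem:block}
Let $M,M'$ be matrix multiplication tensors. Suppose that $\cost(M)\le c$, that $\cost(\ang\sigma\otimes M')\le\sigma c'$, and that every leg of $M'$ has dimension at most $c'$. Then $\cost(M\otimes M')\le(2c+\sigma)c'$.
\end{lemma}

\begin{proof}
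Run the circuit for $M$ on blocks. Its linear gates cost at most $cc'$ in total. Compute its block products in $\ceil{c/\sigma}$ batches of $\sigma$, at a total cost of at most $(c+\sigma)c'$.
\end{proof}

\subsection{Degenerations with a Gap}

\begin{definition}
We write $T\degen_{D,G}S$ if there are linear substitutions on the three legs that turn $T$ into $S+\lambda^GE$, where $E$ has coefficients in $\Z[\lambda]$, and the substitutions have entries in $\Z[\lambda,\lambda^{-1}]$ with all exponents in $[-D,D]$. We call $D$ the \emph{degree} and $G\ge1$ the \emph{gap}. If $G=1$ we write $T\degen_DS$.
\end{definition}

Giving \emph{weight} $e$ to a variable means multiplying it by $\lambda^e$. The relation $\degen_{D,G}$ is preserved by direct sums, by tensoring with a fixed tensor, and by composing with $\ge$ on either side. In a tensor product of degenerations the degrees add.

\begin{lemma}\label{lem:compose}
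If $T\degen_{D,G}S$ and $S\degen_{D'}U$, then $T\degen_{D''}U$ with
\[
 D''+1\le(1+3D/G)(D'+1)+D.
\]
\end{lemma}

\begin{proof}
In the first degeneration replace $\lambda$ by $\lambda^e$, where $e=\ceil{(3D'+1)/G}$. Its error is now divisible by $\lambda^{3D'+1}$. The second degeneration lowers exponents by at most $3D'$. So the composition is a degeneration, of degree at most $D'+eD\le D'+D+(3D'+1)D/G$.
\end{proof}

\subsection{Polynomial Multiplication}

Denote the variables on legs $j,i,k$ by $X_u,Y_v,Z_w$, and set
\[
 C_{ji}(a,b)=\sum_{u=0}^{a-1}\sum_{v=0}^{b-1}X_uY_vZ_{u+v}.
\]
This tensor multiplies a polynomial of length $a$ on leg $j$ by a polynomial of length $b$ on leg $i$. Note that $C_{ji}(a,b)=C_{ij}(b,a)$. We abbreviate $P_j(m,t)=C_{j,j+1}(m,t)$, with legs numbered modulo $3$. The following facts are standard.

\begin{lemma}\label{lem:poly}
For all positive integers $a,b,m,t,w$:
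\begin{enumerate}
\item[(a)] $\ang{a+b-1}\degen_{(a+b)^2}C_{ji}(a,b)$;
\item[(b)] $C_{ji}(a,a)\degen_{4a^2}\ang a$;
\item[(c)] $I_j(w)\otimes P_j(m,t)\ge P_j(m,wt)$;
\item[(d)] $P_j(m,wt)\ge I_j(w)\otimes P_j(m,t-m)$ if $t>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $d=a+b-1$. Evaluate at $\lambda,\lambda^2,\dots,\lambda^d$ and interpolate. Each Lagrange denominator $\prod_{l'\ne l}(\lambda^l-\lambda^{l'})$ is $\lambda^e$ times a unit of $\Z[[\lambda]]$, with $e\le d^2$. Hence the interpolation matrix has entries in $\lambda^{-d^2}\Z[[\lambda]]$. Delete their terms of positive degree. The evaluation matrices have exponents in $[0,d^2]$, so this changes the result by a multiple of $\lambda$.

(b) Give $X_u,Y_v,Z_w$ the weights $2u^2,2v^2,-w^2$. The term $X_uY_vZ_{u+v}$ gets weight $(u-v)^2$.

(c) Cut the long input into $w$ chunks of length $t$, and add the shifted products.

(d) Keep only the coefficients of the long input that lie in the intervals $[lt,lt+t-m)$ for $0\le l<w$. Their products with the short input occupy disjoint intervals.
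\end{proof}

\section{Algorithm Outline}\label{sec:outline}

Fix $x_1,x_2,x_3>0$ with sum $1$, and let $\xi=\min_lx_l$. From now on, implied constants and the meaning of ``large'' depend only on a positive lower bound for $\xi$. Put
\[
 h_j=4x_ix_k,\qquad M_u=M\bigl(\ceil{e^{uh_1}},\ceil{e^{uh_2}},\ceil{e^{uh_3}}\bigr).
\]
Since $h_i+h_k=4x_j(1-x_j)\le1$, every leg of $M_u$ has dimension at most $4e^u$. Our goal is to show that $\cost(M_u)\le e^{u+O(\psi(u))}$.

Let $q$ be a large integer, and set
\[
 \delta=\frac1q,\qquad R=q^5,\qquad u_0=\frac{\log(8R^2)}{\min_lh_l},\qquad Q_l=R\ceil{e^{u_0h_l}/R}.
\]
Thus $u_0=O(\log q)$ and $8R^2\le e^{u_0h_l}\le Q_l\le2e^{u_0h_l}$.

\subsection{The Walk}

A \emph{position} is an ordered pair $(i,j)$ of distinct legs. The walk starts at $(i,j)$ with probability $x_k/2$, and makes $q^3$ steps. From $(i,j)$ it
\begin{itemize}
\item \emph{returns} to $(j,i)$ with probability $\pi_0=1-2\delta x_i$, or
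\item \emph{turns} to $(j,k)$ with probability $\pi_1=2\delta x_i$.
\end{itemize}
We say that this step \emph{belongs to} leg $j$. Put
\begin{equation}\label{eq:f}
 f=\frac{x_i(e^\delta-e^{-\delta})}{x_j+(1-x_j)e^{-\delta}},\qquad f_0=1+f,\qquad f_1=f.
\end{equation}
The \emph{gain} of the step is $\log(f_0/\pi_0)$ for a return and $\log(f_1/\pi_1)$ for a turn. Since $\pi_1\le f\le\pi_1(1+O(\delta))$, every gain lies in $[0,O(\delta)]$.

For a path $\gamma$ of the walk, let $\Gamma_l(\gamma)$ be the total gain of the steps that belong to leg $l$. Call $\gamma$ \emph{good} if it has at most $20q^2$ turns.

\subsection{Algorithm Framework}

The construction has three parts. The first, in Section~\ref{sec:stage}, realizes all good paths in one degeneration.

\begin{prop}\label{prop:tree}
There are positive integers $r,D$ and a real $s\ge1$, with
\[
 r=O(e^{q^2}s),\qquad\log s=O(q^2\log q),\qquad\log D=O(q^3\log q),
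\]
such that
\[
 \ang r\otimes M(Q_1,Q_2,Q_3)\ \degen_D\ S:=\bigoplus_{\gamma\text{ good}}\ang{s_\gamma}\otimes M(n_1^\gamma,n_2^\gamma,n_3^\gamma),
\]
where $s_\gamma\ge s\Pr[\gamma]$ and $n_l^\gamma\ge Q_le^{\Gamma_l(\gamma)}/6$ for $l=1,2,3$.
\end{prop}

The second, in Section~\ref{sec:walk}, shows that the gains are close to the required shape.

\begin{prop}\label{prop:walk}
A random path is good with probability at least $1-e^{-q^2}$. For each leg $l$,
\[
 \E[\Gamma_l]=h_lq^2+O(1),\qquad\Var(\Gamma_l)=O(q^2).
\]
\end{prop}

The third, in Sections~\ref{sec:exact} and~\ref{sec:final}, turns a tensor power of the degeneration into an exact circuit for many independent products, and uses it recursively.

\section{Degeneration Stage}\label{sec:stage}

In this section we prove Proposition~\ref{prop:tree}.

\subsection{Splitting}

The following lemma is a many-copy form of the concavity and tripling degenerations of \cite{Ope26}.

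\begin{lemma}\label{lem:split}
Let $a,b,b',c',K$ be positive integers with $b>b'$, and suppose that
\[
 J:=\left\lfloor\frac{K(b-b')}{a+b'+c'-1}\right\rfloor\ge1.
\]
Two successive degenerations of degree $1$ turn $I_j(K)\otimes C_{ji}(a,b)$ into $T_0\boxplus_jT_1$, where
\[
 T_0\cong I_j(K+J)\otimes C_{ji}(a,b'),\qquad T_1\cong I_j(J)\otimes C_{jk}(a,c').
\]
\end{lemma}

\begin{proof}
Put $d=b-b'$. Let $V_e$ be the group of integer polynomials in $z$ of degree less than $e$. The given tensor is the multiplication map $V_a\times V_b^K\to V_{a+b-1}^K$.

\emph{First degeneration.} For $e>d$ define
\[
 \iota:V_{e-d}^{K-1}\to V_e^K,\qquad\varsigma:V_e^K\to V_{e+(K-1)d}
\]
as follows, numbering components from $0$. The map $\iota$ sends a polynomial $g$ in component $l$ to the vector with $z^dg$ in component $l$ and $-g$ in component $l+1$. The map $\varsigma$ sends $(g_l)_l$ to $\sum_lz^{ld}g_l$. Then $\iota$ is injective and $\varsigma\iota=0$.

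Let $W$ be spanned by all monomials of component $0$ and by the $d$ highest monomials of every other component. The map $\varsigma$ sends these monomials bijectively to the monomials of $V_{e+(K-1)d}$. Every other monomial is congruent, modulo the image of $\iota$, to a monomial of the preceding component. Therefore $V_e^K=\operatorname{im}\iota\oplus W$ over $\Z$, and $\operatorname{im}\iota=\ker\varsigma$.

Use this decomposition on leg $i$ with $e=b$, and on leg $k$ with $e=a+b-1$. Multiplication by an element of $V_a$ commutes with $\iota$ and $\varsigma$, so it is block triangular. Its diagonal blocks are $I_j(K-1)\otimes C_{ji}(a,b')$ and $C_{ji}(a,b'+Kd)$. The only other block maps the input part $W$ to the output part $\operatorname{im}\iota$. Give the variables of $W$ weight $1$ on leg $i$ and weight $-1$ on leg $k$. This removes the other block.

\emph{Second degeneration.} Put $p=a+b'+c'-1$, so that $Jp\le Kd$. In $C_{ji}(a,b'+Kd)$ keep the following intervals of indices.
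\[
\begin{array}{l|c|c}
 & \text{leg }i & \text{leg }k\\ \hline
\text{plain, }0\le l\le J & [lp,\ lp+b') & [lp,\ lp+a+b'-1)\\
\text{mirrored, }0\le l<J & [lp+b',\ (l+1)p) & [lp+a+b'-1,\ (l+1)p)
\end{array}
\]
Give the mirrored variables weight $1$ on leg $i$ and weight $-1$ on leg $k$. Consider a term $X_uY_vZ_{u+v}$. If $Y_v$ is plain, then $Z_{u+v}$ is plain with the same $l$. If $Z_{u+v}$ is mirrored, then $Y_v$ is mirrored with the same $l$. Every other term has weight $1$ and disappears.

Each plain piece is $C_{ji}(a,b')$, and together with the earlier $K-1$ copies we have $K+J$ of them. The $l$-th mirrored piece is
\[
 \sum_{u=0}^{a-1}\sum_{w=0}^{c'-1}X_u\,Y_{lp+b'+(a-1-u)+w}\,Z_{lp+a+b'-1+w}.
\]
This is $C_{jk}(a,c')$ with the variables of leg $j$ in reverse order. The reversal is the same for all $J$ pieces, so their sum is isomorphic to $I_j(J)\otimes C_{jk}(a,c')$.
\end{proof}

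\subsection{Separation}

The next lemma is a variant of the separation lemmas in \cite{Ope26,ABZ26,Li26}. It differs from them in that most of the catalyst survives and the gap is large.

\begin{lemma}\label{lem:sep}
If $m^{(0)},m^{(1)},G$ are positive integers with $m^{(0)}+m^{(1)}+2G\le m$, then
\[
 (T_0\boxplus_jT_1)\otimes P_j(m,t)\ \degen_{m+t,\,G}\ \bigl(T_0\otimes P_j(m^{(0)},t)\bigr)\oplus\bigl(T_1\otimes P_j(m^{(1)},t)\bigr).
\]
\end{lemma}

\begin{proof}
Let $u$, $v$, $w$ be the indices of $P_j(m,t)$ on legs $j$, $j+1$, $j+2$, so that $w=u+v$ on every term. Put $\theta=m^{(0)}+G$. On leg $j$ keep only the \emph{low} indices $u\in[0,m^{(0)})$ and the \emph{high} indices $u\in[\theta+G,\theta+G+m^{(1)})$, and give them weight $\max\{0,u-\theta\}$. On the other two legs, give weight $0$ to the variables that come from $T_0$. Give those that come from $T_1$ weight $v$ on leg $j+1$ and weight $\theta-w$ on leg $j+2$.

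A term from $T_0$ has total weight $\max\{0,u-\theta\}$, and a term from $T_1$ has total weight $\max\{0,\theta-u\}$. So the terms of weight zero are those from $T_0$ with $u$ low and those from $T_1$ with $u$ high. All other terms have weight at least $G$. The two surviving parts are disjoint on every leg.
\end{proof}

\subsection{One Step}

For $0\le\tau\le q^3+1$ let
\[
 L_\tau=\frac R\xi\,e^{(q^3+1-\tau)\delta},\qquad\ell_l(\tau)=\ceil{x_lL_\tau}\ge R.
\]

\begin{definition}
A \emph{state tensor} at time $\tau$ and position $(i,j)$ is a tensor
\[
 C_{ij}\bigl(\ell_i(\tau),\ell_j(\tau+1)\bigr)\otimes\bigotimes_{l=1}^3I_l(K_l)\otimes P_l(m_l,t_l)
\]
with $Rm_l\le t_l\le4Rm_l$ for every $l$. Its \emph{yield} on leg $l$ is $\rho_l=K_lt_l/m_l$. It is \emph{admissible} if $K_l\ge R$ and $m_l\ge R$ for every $l$.
\end{definition}

\begin{lemma}\label{lem:step}
There is $\eta=O(q^{-4})$ with the following property. An admissible state tensor at time $\tau<q^3$ and position $(i,j)$ degenerates to a direct sum of two state tensors at time $\tau+1$. Summand $0$ is at position $(j,i)$ and summand $1$ is at position $(j,k)$. The parameters $K_l,m_l,t_l$ with $l\ne j$ are unchanged. In summand $e\in\{0,1\}$ the new parameters of leg $j$ satisfy
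\[
 (1-\eta)\pi_em_j\le m_j'\le\pi_em_j,\qquad\rho_j'\ge(1-\eta)\frac{f_e}{\pi_e}\rho_j.
\]
Apart from restrictions, this takes three degenerations. Each has degree at most $5Rm_j$, and ratio of degree to gap at most $5R^2$.
\end{lemma}

\begin{proof}
Write $K,m,t$ for $K_j,m_j,t_j$. Apply Lemma~\ref{lem:split} with
\[
 a=\ell_j(\tau+1),\quad b=\ell_i(\tau),\quad b'=\ell_i(\tau+2),\quad c'=\ell_k(\tau+2).
\]
Up to additive errors $O(1)$,
\[
 b-b'=L_{\tau+1}x_i(e^\delta-e^{-\delta}),\qquad a+b'+c'-1=L_{\tau+1}\bigl(x_j+(1-x_j)e^{-\delta}\bigr).
\]
Both quantities are at least a constant times $R/q=q^4$, and so is $Kf$. By \eqref{eq:f}, the multiplicities $K^{(0)}=K+J$ and $K^{(1)}=J$ therefore satisfy $K^{(e)}\ge(1-O(q^{-4}))f_eK$.

Next apply Lemma~\ref{lem:sep} with
\[
 G=\ceil{m/R},\qquad m^{(0)}=\floor{\pi_0m}-2G,\qquad m^{(1)}=\floor{\pi_1m}.
\]
As $m\ge R$, we have $(1-O(q^{-4}))\pi_em\le m^{(e)}\le\pi_em$. The degree is $m+t\le5Rm$, which is at most $5R^2G$. Summand $e$ now has parameters $K^{(e)},m^{(e)},t$ on leg $j$. Its yield is at least $(1-O(q^{-4}))(f_e/\pi_e)\rho_j$, and its first factor has the form required at time $\tau+1$.

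It remains to restore the bound on $t/m$. Put $m'=m^{(e)}$. Certainly $t\ge Rm'$. If $t>4Rm'$, let $w=\floor{t/(2Rm')}\ge2$ and $t'=\floor{t/w}-m'$. Lemma~\ref{lem:poly}(d) gives $P_j(m',t)\ge I_j(w)\otimes P_j(m',t')$. Here $Rm'\le t'\le3Rm'$ and
\[
 wt'\ge t-w(m'+1)\ge(1-1/R)t.
\]
So replacing $K^{(e)}$ by $wK^{(e)}$ and $t$ by $t'$ gives a state tensor, and loses at most a factor $1-1/R$ in the yield.
\end{proof}

\subsection{The Whole Tree}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let
\[
 m^*=\Bigl\lceil2R\,e^{3q^2}\bigl(q/(2\xi)\bigr)^{20q^2}\Bigr\rceil,\qquad s=R(m^*)^3/2.
\]
Then $\log m^*$ and $\log s$ are $O(q^2\log q)$.

\emph{The start.} For each of the six positions, take the state tensor at time $0$ with $K_l=Q_l/R$, $m_l=m^*$ and $t_l=Rm^*$. Its yields are $Q_1,Q_2,Q_3$. By Lemma~\ref{lem:poly}(c), it is a restriction of
\[
 M(Q_1,Q_2,Q_3)\otimes C_{ij}\bigl(\ell_i(0),\ell_j(1)\bigr)\otimes\bigotimes_lP_l(m^*,m^*).
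\]
We have $\ell_i(0)+\ell_j(1)=O(Re^{q^2})$. By Lemma~\ref{lem:poly}(a), the direct sum of the six state tensors is thus a degeneration of $\ang r\otimes M(Q_1,Q_2,Q_3)$ with $r=O(e^{q^2}s)$. The degree is $O((m^*)^2)$.

\emph{The steps.} Apply Lemma~\ref{lem:step} to every summand, $q^3$ times in succession. Summands correspond to partial paths of the walk. Discard a summand as soon as its path has more than $20q^2$ turns.

We check by induction that all remaining summands are admissible. For large $q$ we have $(1-\eta)^{q^3}\ge1/2$. Along a remaining partial path, the product of the transition probabilities is at least
\[
 (1-2\delta)^{q^3}(2\delta\xi)^{20q^2}\ge e^{-3q^2}(2\xi/q)^{20q^2}.
\]
Hence $m_l\ge R$. Gains are nonnegative, so $\rho_l\ge Q_l/2\ge4R^2$, and therefore $K_l=\rho_lm_l/t_l\ge R$.

At time $q^3$ there is one summand for each good path $\gamma$. Multiplying the bounds of Lemma~\ref{lem:step} along $\gamma$ gives
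\[
 m_1m_2m_3\ge\tfrac12(m^*)^3\Pr[\gamma],\qquad\rho_l\ge\tfrac12Q_le^{\Gamma_l(\gamma)}.
\]

\emph{The end.} The first factor of such a summand restricts to $C_{ij}(R,R)$. By Lemma~\ref{lem:poly}(d), $P_l(m_l,t_l)\ge I_l(w_l)\otimes P_l(m_l,m_l)$, where $w_l=\floor{t_l/(2m_l)}\ge t_l/(3m_l)$. Now Lemma~\ref{lem:poly}(b) degenerates the summand to
\[
 \ang{Rm_1m_2m_3}\otimes M(K_1w_1,K_2w_2,K_3w_3),
\]
with degree at most $D_0:=16(m^*)^2$. We have $Rm_1m_2m_3\ge s\Pr[\gamma]$ and $K_lw_l\ge\rho_l/3$, as required.

\emph{The degree.} The steps consist of $3q^3$ degenerations along each path, each of degree at most $D_0$ and with ratio at most $5R^2$. We compose them from the last to the first, treating direct summands separately. By Lemma~\ref{lem:compose} and induction, the last $n$ of them together with the final degeneration have a degree $D'$ with
\[
 D'+1\le(D_0+1)(2+15R^2)^n.
\]
Composing with the start multiplies this bound by $O((m^*)^2)$. Hence $\log D=O(q^3\log q)$.
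\end{proof}

\section{Analysis of the Walk}\label{sec:walk}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
\emph{Good paths.} Whatever the past, a step is a turn with probability at most $2\delta$. With $n=20q^2$, the probability of $n$ or more turns is at most
\[
 \binom{q^3}{n}(2\delta)^n\le(e/10)^n\le e^{-q^2}.
\]

\emph{The mean.} The initial distribution is stationary. Indeed, position $(j,i)$ is entered by a return from $(i,j)$ or by a turn from $(k,j)$, and
\[
 \frac{x_k}2(1-2\delta x_i)+\frac{x_i}2\cdot2\delta x_k=\frac{x_k}2.
\]
Consider a step from $(i,j)$, and write $p=\pi_1=2\delta x_i$. By \eqref{eq:f}, $f=p\bigl(1+(1-x_j)\delta+O(\delta^2)\bigr)$. Therefore
\[
 \log\frac{1+f}{1-p}=2p+p(1-x_j)\delta+O(\delta^3),\qquad\log\frac fp=(1-x_j)\delta+O(\delta^2).
\]
Averaging these with weights $1-p$ and $p$, the expected gain is
\[
 2p-2p^2+2p(1-x_j)\delta+O(\delta^3)=4\delta x_i\bigl(1+\delta(x_k-x_i)\bigr)+O(\delta^3).
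\]
The steps that belong to leg $j$ are those from $(i,j)$ and from $(k,j)$. At each time they contribute to $\E[\Gamma_j]$ the amount
\[
 \frac{x_k}2\cdot4\delta x_i\bigl(1+\delta(x_k-x_i)\bigr)+\frac{x_i}2\cdot4\delta x_k\bigl(1+\delta(x_i-x_k)\bigr)+O(\delta^3)=\delta h_j+O(\delta^3).
\]
Summing over the $q^3$ steps gives $\E[\Gamma_j]=h_jq^2+O(1)$.

\emph{The variance.} We claim that $6q$ steps lead from any position to any position with probability at least some constant $c>0$. Think of two registers that hold distinct legs and are updated alternately. A return leaves the register as it is, and a turn replaces its content by the third leg. After an even number of steps, the position is the pair of contents. The two kinds of replacement connect the six pairs in a cycle, so at most three replacements are needed.

Divide the $6q$ steps into three windows of length $2q$. A window contains no turn with probability at least $(1-2\delta)^{2q}$. It contains exactly one turn, in a prescribed register, with probability at least $q\cdot2\delta\xi\cdot(1-2\delta)^{2q}$. Both bounds are at least a positive constant, which proves the claim.

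By the usual coupling argument, the distribution $n$ steps after any given position is within total variation distance $(1-c)^{\floor{n/(6q)}}$ of the stationary one. The contribution of a step to $\Gamma_j$ is $O(\delta)$, and depends only on the positions before and after it. So two contributions at distance $n\ge1$ have covariance $O(\delta^2)(1-c)^{\floor{(n-1)/(6q)}}$. Summing over all pairs of steps gives $\Var(\Gamma_j)=O(q^3\cdot q\cdot\delta^2)=O(q^2)$.
\end{proof}

\section{From Degenerations to Circuits}\label{sec:exact}

We use Bini's coefficient extraction \cite{Bin80}, and Yates's method \cite{Yat37} for the linear maps. Neither requires a division.

\begin{lemma}\label{lem:exact}
Suppose that $T\degen_DS$, where $D\ge1$, every leg of $T$ has dimension at most $\nu$, and $S$ is a direct sum of matrix multiplication tensors. Then for all $N\ge1$,
\[
 \cost(S^{\otimes N})\le O(N^2D^2)\cdot\bigl(\cost(T^{\otimes N})+\nu^{N+1}\bigr).
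\]
\end{lemma}

\begin{proof}
The dimension of each leg of $S$ equals the rank of the corresponding flattening over $\mathbb Q$. This rank cannot increase under degeneration, so it is at most $\nu$. Hence the three substitution matrices have at most $\nu$ rows and columns. Their $N$-th Kronecker powers turn $T^{\otimes N}$ into $S^{\otimes N}$ plus a multiple of $\lambda$.

Apply the first two Kronecker powers to the inputs, one factor at a time, storing Laurent polynomials by their coefficients. There are $N$ stages. Each has at most $\nu^{N+1}$ multiplications of a polynomial with $O(ND)$ coefficients by a fixed integer polynomial with $O(D)$ coefficients. This takes $O(N^2D^2\nu^{N+1})$ gates.

Run the circuit for $T^{\otimes N}$ on each of the $(2ND+1)^2$ pairs of coefficient vectors, and add the results according to the power of $\lambda$. Apply the transpose of the third Kronecker power in the same way as the first two, and output the coefficient of $\lambda^0$.
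\end{proof}

Define
\[
 \varphi(u)=\log\max\{\cost(M_u),e^u\}.
\]

\begin{prop}\label{prop:batch}
Let $q$ be large and $N=\ceil{q^3\log q}$. There are a positive integer $\sigma$ and reals $v,w$ with
\[
 \log\sigma=O(q^5\log^2q),\qquad v=\Theta(q^3\log^2q),\qquad w=Nq^2+v-O(N),\qquad w\le Nq^2+v,
\]
such that
\[
 \cost(\ang\sigma\otimes M_w)\le\sigma\cdot\exp\bigl(Nq^2+\varphi(v)+O(N)\bigr).
\]
\end{prop}

\begin{proof}
Take $r,s,D,S$ from Proposition~\ref{prop:tree}. For every $N$-tuple $(\gamma_1,\dots,\gamma_N)$ of good paths, $S^{\otimes N}$ has at least $s^N\prod_n\Pr[\gamma_n]$ direct summands that are matrix multiplication tensors with $l$-th parameter at least
\[
 (Q_l/6)^N\exp\Bigl(\sum_{n=1}^N\Gamma_l(\gamma_n)\Bigr),\qquad l=1,2,3.
\]
Choose the $N$ paths independently. By Proposition~\ref{prop:walk}, a union bound and Chebyshev's inequality, with probability at least $1/2$ they are all good and
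\[
 \sum_n\Gamma_l(\gamma_n)\ge Nh_lq^2-O(N+q\sqrt N)\qquad\text{for }l=1,2,3.
\]
Note that $q\sqrt N\le N$, that $Q_l\ge e^{u_0h_l}$, and that $h_l\ge4\xi^2$. So for a large enough constant $A$, at least $\sigma:=\ceil{s^N/2}$ summands have all three parameters at least those of $M_w$, where
\[
 w=N(q^2+u_0-A).
\]
Thus $\ang\sigma\otimes M_w$ is obtained from $S^{\otimes N}$ by setting variables to zero.

Now apply Lemma~\ref{lem:exact} to $T=\ang r\otimes M(Q_1,Q_2,Q_3)$, with $\nu=4re^{u_0}$. Let $v=N(u_0+A)$. If $A$ is large enough, then $Q_l^N\le e^{vh_l}$ and $(4e^{u_0})^N\le e^v$. It follows that
\[
 \cost(T^{\otimes N})\le r^Ne^{\varphi(v)},\qquad\nu^{N+1}\le\nu\,r^Ne^{\varphi(v)}.
\]
Finally, $\log(N^2D^2\nu)=O(q^3\log q)=O(N)$ and $r^N\le\sigma\,e^{Nq^2+O(N)}$. This proves the bound on the cost. The estimates for $\sigma,v,w$ follow from $\log s=O(q^2\log q)$ and $u_0=\Theta(\log q)$.
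\end{proof}

\section{The Final Bound}\label{sec:final}

\begin{prop}\label{prop:final}
For $u\ge3$ we have $\varphi(u)\le u+O(\psi(u))$.
\end{prop}

\begin{proof}
Put $E(u)=\varphi(u)-u\ge0$. Let $u$ be large, and apply Proposition~\ref{prop:batch} with
\[
 q=\Bigl\lfloor\Bigl(\frac{u}{A_0\log^2u}\Bigr)^{1/5}\Bigr\rfloor.
\]
If the constant $A_0$ is large enough, then $\log\sigma\le u/2$ and $w\le u/2$. Moreover,
\begin{equation}\label{eq:sizes}
 w=\Theta\Bigl(\frac u{\log u}\Bigr),\qquad N=\Theta\Bigl(\frac{\psi(u)}{\log u}\Bigr),\qquad v=O(u^{3/5}\log u).
\end{equation}

Use Lemma~\ref{lem:block} with $M=M_{u-w}$, $M'=M_w$, $c=e^{\varphi(u-w)}$ and $c'=\exp(Nq^2+\varphi(v)+O(N))$. The legs of $M_w$ have dimension at most $4e^w\le4e^{Nq^2+v}$, which is at most $c'$ for a suitable implied constant. Also $\sigma\le e^{u-w}\le c$. Since $M_{u-w}\otimes M_w$ contains $M_u$, we obtain $\cost(M_u)\le3cc'$. Clearly $e^u\le3cc'$ as well. Hence
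\[
 \varphi(u)\le\varphi(u-w)+Nq^2+\varphi(v)+O(N).
\]
Substituting $w=Nq^2+v-O(N)$ gives, for some constant $A_1$,
\begin{equation}\label{eq:rec}
 E(u)\le E(u-w)+E(v)+A_1\frac{\psi(u)}{\log u}.
\end{equation}

By \eqref{eq:sizes}, there are constants $c_1>0$ and $u^*$ such that for all $u\ge u^*$ inequality \eqref{eq:rec} holds, both $u-w$ and $v$ lie in $[3,u-1]$, and
\[
 \psi(u-w)\le\Bigl(1-\frac wu\Bigr)^{3/5}\psi(u)\le\psi(u)-2c_1\frac{\psi(u)}{\log u},\qquad\psi(v)\le c_1\frac{\psi(u)}{\log u}.
\]
Choose $A_2\ge A_1/c_1$ so large that $E(u)\le A_2\psi(u)$ on $[3,u^*]$; the classical algorithm shows that this is possible. Then \eqref{eq:rec} and induction on $\floor u$ give $E(u)\le A_2\psi(u)$ for all $u\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(a_1,a_2,a_3)=(c,a,b)$. Put $H=1/a+1/b+1/c$ and $x_l=1/(Ha_l)$. Then $x_1+x_2+x_3=1$, and
\[
 h_l=\frac{4x_1x_2x_3}{x_l}=\frac{4a_l}{H^2abc}=\frac{a_l}{\Omega(a,b,c)}.
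\]
For $u=\Omega(a,b,c)\log n$, the tensor $M_u$ is therefore the product of a $\ceil{n^a}\times\ceil{n^b}$ matrix and a $\ceil{n^b}\times\ceil{n^c}$ matrix. Proposition~\ref{prop:final} bounds its cost by $n^{\Omega(a,b,c)}e^{O(\psi(\log n))}$. On a compact set of triples $(a,b,c)$, both $\xi$ and $\Omega(a,b,c)$ are bounded away from $0$ and $\infty$, which gives the uniformity.
\end{proof}

\begin{thebibliography}{ADV$^+$25}

\bibitem[ABZ26]{ABZ26}
A.~Amanov, M.~van den Berg, and J.~Zuiddam.
Multiplying matrices via polynomials: exposition and barriers.
arXiv:2610.30054, 2026.

\bibitem[ADV$^+$25]{ADVXXZ25}
J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
More asymmetry yields faster matrix multiplication.
In \emph{SODA}, 2025.

\bibitem[Bin80]{Bin80}
D.~Bini.
Relations between exact and approximate bilinear algorithms. Applications.
\emph{Calcolo}, 17:87--97, 1980.

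\bibitem[CW90]{CW90}
D.~Coppersmith and S.~Winograd.
Matrix multiplication via arithmetic progressions.
\emph{J. Symbolic Comput.}, 9(3):251--280, 1990.

\bibitem[DEK$^+$26]{DEK26}
E.~Dupont, M.~Eisenberger, B.~Kozlovskii, A.~Mehrabian, F.~J.~R. Ruiz, A.~See, R.~Zhou, J.~Alman, V.~Vassilevska Williams, and M.~Balog.
Improving the matrix multiplication exponent with modern optimization and AlphaEvolve.
arXiv:2608.16884, 2026.

\bibitem[DLSW26]{DLSW26}
M.~L. Do\u{g}an, V.~Lysikov, K.~Sakabe, and M.~Walter.
Tensor value and the 9/4 bound for matrix multiplication.
arXiv:2611.09716, 2026.

\bibitem[Li26]{Li26}
B.~Li.
Semidirect sums of tensors and the matrix multiplication exponent.
arXiv:2611.04175, 2026.

\bibitem[L\"u26]{Lu26}
H.~L\"u.
Polynomial separation of a shared tensor leg and matrix multiplication in arbitrary characteristic.
arXiv:2610.18914, 2026.

\bibitem[Ope26]{Ope26}
OpenAI.
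An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[Pas26]{Pas26}
R.~Pass.
Matrix multiplication from polynomial packings: a constructive and elementary proof of $\omega\le9/4$.
arXiv:2610.28627, 2026.

\bibitem[Sch81]{Sch81}
A.~Sch\"onhage.
Partial and total matrix multiplication.
\emph{SIAM J. Comput.}, 10(3):434--455, 1981.

\bibitem[Str69]{Str69}
V.~Strassen.
Gaussian elimination is not optimal.
\emph{Numer. Math.}, 13:354--356, 1969.

\bibitem[Str88]{Str88}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{J. Reine Angew. Math.}, 384:102--152, 1988.

\bibitem[Uzn26]{Uzn26}
P.~Uzna\'nski.
Rectangular matrix multiplication from polynomial products.
arXiv:2610.10494, 2026.

\bibitem[VXXZ24]{VXXZ24}
V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
New bounds for matrix multiplication: from alpha to omega.
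In \emph{SODA}, 2024. arXiv:2307.07970.

\bibitem[Yat37]{Yat37}
F.~Yates.
\emph{The Design and Analysis of Factorial Experiments}.
Imperial Bureau of Soil Science, 1937.

\end{thebibliography}
\end{document}
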